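# On the number of phase transitions of a fluid in a three-dimensional disordered host

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensation of a nearest-neighbor lattice gas in an uncorrelated random host is studied without approximation on the hypercubic lattice in $d\ge3$ dimensions. For an open set of fluid–host interactions, we prove that the number of first-order transitions at low temperature equals the number of binding levels whose sites percolate. Each density jump is close to the density of the corresponding infinite cluster. In a penetrable matrix with nearly neutral walls, there are exactly two transitions if pores and matrix both percolate and the penetration energy exceeds $qW/2$, where $q$ is the coordination number and $W$ the fluid–fluid attraction. Double condensation therefore survives fluctuations and disorder averaging on the simple cubic lattice, under a geometric condition that mean-field theory misses.

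## I. Introduction

Simulations of fluids in random porous matrices sometimes show a second transition besides capillary condensation [1]. Its status has been disputed, because it depends on the matrix sample and can vanish when samples are averaged [2].

Most analytical work has used approximations. Asymmetric random fields were treated in mean-field theory in Ref. [3]. For the lattice gas with quenched impurities, the mean-spherical approximation gives a second transition [4], while a Bethe lattice calculation found none [5]. Vakarin, Dong and Badiali [6] showed that the mean-field equations have two critical points when the host is heterogeneous enough, and attributed them to condensations on different sets of sites. For strong heterogeneity they find both transitions at every composition of the host.

Rigorous results do not settle the question. Order in the three-dimensional Ising model with weak random fields was proved in Ref. [7], and more simply by Ding and Zhuang [8]. These proofs, and the extension in Ref. [9], use a statistical symmetry between the phases. A theory for weak disorder without symmetry was announced by Zahradník (see Ref. [10]). The symmetric diluted Ising model is known to order above the percolation threshold [11]. Ordering on interwoven random networks has recently been proposed for frustrated magnets [12]. In the adsorption problem, however, the disorder is strong and no symmetry relates the coexisting phases.

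Our objective is to replace the mean-field criterion of Ref. [6] by an exact count of the transitions in three dimensions. Section II states the result and Sections III–V prove it. The main tool is a division of the exact free energy among the sites, which takes the place of the missing symmetry.

## II. Role of percolation

### A. Random binding lattice gas

Consider $\mathbb Z^d$, with coordination number $q=2d$. Each site carries an occupation number $t_x\in\{0,1\}$ and a quenched label $m_x$ from a finite set. The labels are independent, and label $a$ has concentration $c_a$. The Hamiltonian is

$$H=-W\sum_{\langle xy\rangle}t_xt_y-\sum_xE_xt_x,\qquad E_x=\epsilon_{m_x}+\sum_{y\sim x}K_{m_xm_y}+v_x, \tag{1}$$

with $W>0$. Here $v_x$ is an arbitrary function, the same for every $x$, of the labels in the star $D_x$ formed by $x$ and its neighbors.

The distinct values of the $\epsilon_a$ are called *levels*, and $c(\epsilon)$ is the total concentration of the level $\epsilon$. We assume

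$$K_{ab}=-K_{ba},\qquad K_{ab}=W/2\ \text{ if }\epsilon_a>\epsilon_b,\qquad |K_{ab}|<W/2\ \text{ if }\epsilon_a=\epsilon_b. \tag{2}$$

The second condition makes a wall between two levels neutral with respect to gas and liquid. The term $v_x$ allows any small local departure from (2). No bound is placed on the differences between levels.

The pressure $P$ is convex in the chemical potential $\mu$ and is the same for almost every host. A first-order transition is a jump of the density $\theta=\partial P/\partial\mu$. Let $p_c$ be the site percolation threshold of $\mathbb Z^d$, and $P_\infty(p)$ the density of the infinite cluster at concentration $p$. We set $k_B=1$ and $\beta=1/T$.

**Theorem.** *Let $d\ge3$, assume (2), and suppose that no level has $c(\epsilon)=p_c$. For every $\zeta>0$ there are $\delta,T_0>0$ such that the following holds whenever $\sup|v_x|\le\delta$ and $0<T\le T_0$.*

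1. *Each level with $c(\epsilon)>p_c$ produces exactly one first-order transition. Its position is within $\zeta$ of $\mu=-\epsilon-qW/2$, and its density jump is within $\zeta$ of $P_\infty(c(\epsilon))$.*
2. *At every other $\mu$, the density is continuous and the Gibbs state is almost surely unique.*

*The constants depend on the values of the levels only through a lower bound on their spacing. A level $-\infty$, describing impenetrable sites, is allowed and is not counted.*

### B. Lattice gas with penetrable impurities

Let $m_x=1$ on matrix sites, of concentration $c$, and $m_x=0$ in the pores. Take

$$E_x=-\Delta\,m_x+K\sum_{y\sim x}m_y. \tag{3}$$

This family contains both models of Ref. [6]. The case $K=0$ is the bimodal random binding model, and $\Delta=\infty$ is the lattice gas with quenched impurities. Since $E_x=(qK-\Delta)m_x+K\sum_{y\sim x}(m_y-m_x)$, the Theorem has the following consequences at low temperature, for $c\ne p_c,1-p_c$.

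**(a)** If $qW/2<\Delta<\infty$ and $K$ is close enough to $W/2$, there are exactly two first-order transitions when

$$p_c<c<1-p_c, \tag{4}$$

and exactly one otherwise. The pores condense near $\mu=-qW/2$ and the matrix near $\mu=\Delta-qW$.

**(b)** If $|K|<W/2$ and $\Delta$ is close enough to $qK$, there is exactly one. This includes weak bimodal disorder.

**(c)** If $\Delta=\infty$ and $K$ is close enough to $W/2$, there is exactly one when the porosity $1-c$ exceeds $p_c$, and none otherwise.

The interval (4) is not empty, because $p_c<1/2$ for $d\ge3$ [13]. With the numerical value $p_c\approx0.3116$ for the simple cubic lattice [14], it is $0.312\lesssim c\lesssim0.688$.

The bound on $\Delta$ in (a) is the exact threshold for this mechanism. At $K=W/2$, put $\lambda=\mu+qW/2$ and $\Delta'=\Delta-qW/2$. The empty state, the state with filled pores and the full state have energies $0$, $-(1-c)\lambda$ and $-\lambda+c\Delta'$ per site, including the chemical potential term. The middle state is lowest only for $0<\lambda<\Delta'$. Moreover, regions (a) and (b) meet at $K=W/2$, $\Delta=qW/2$.

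## III. Role of frozen sites

From now on $W=1$, and $C$ denotes constants that depend only on $d$. Three parameters will be chosen in this order: a large block size $L$, a small energy $\eta$ less than half the level spacing, and $T_0\ll\eta$. We take $\delta=\eta/4$.

We use standard consequences of the FKG inequality [15]. There are minimal and maximal Gibbs states $\nu^{\min}\le\nu^{\max}$. They are extremal, translation covariant and increasing in $\mu$, and they are respectively left and right continuous in $\mu$. Their mean densities are the left and right derivatives of $P$. Hence they coincide almost surely if and only if $\theta$ is continuous at $\mu$. At such $\mu$, they are the limit of the Gibbs measures $\nu$ on large tori $\Lambda$. Finite-volume calculations below are made on these tori.

By the antisymmetry of $K_{ab}$,

$$\mathcal H:=H-\mu\sum_xt_x=\sum_x\sum_{y\sim x}J_{xy}\,t_x(1-t_y)-\sum_xh_xt_x, \tag{5}$$

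where

$$J_{xy}=\tfrac12-K_{m_xm_y},\qquad h_x=\mu+\tfrac q2+\epsilon_{m_x}+v_x.$$

Thus $0\le J_{xy}\le1$, and $J_{xy}=0$ if $x$ has a higher level than $y$. Within a level, $J_{xy}\ge\kappa$ for a fixed $\kappa>0$.

Fix a level $\epsilon$, put $\lambda=\mu+q/2+\epsilon$, and consider the *window* $|\lambda|<3\eta/4$. The sites of this level are *active* and have $|h_x|\le\eta$. All other sites are *frozen* and have $|h_x|\ge\eta$. The preferred value of a frozen site is 1 if $h_x>0$ and 0 otherwise. A frozen site with the other value is a *defect*.

A bond with a frozen end has zero energy in (5) unless one of its ends is a defect. Therefore, given the active configuration, the connected clusters $S$ of defects form a polymer gas with weights between $0$ and $e^{-\beta\eta|S|}$. For large $\beta\eta$, the Kotecký–Preiss theorem [16] expresses the logarithm of its partition function as a sum $\sum_Y\varphi(Y)$ over connected sets of frozen sites, with

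$$|\varphi(Y)|\le e^{-\beta\eta|Y|/2},\qquad \sum_{Y\ni x}e^{|Y|}e^{-\beta\eta|Y|/2}\le1. \tag{6}$$

Each $\varphi(Y)$ depends only on the labels and active occupations within distance 1 of $Y$. If $G_S$ is the event that $S$ contains no defect, then

$$\nu(G_S\mid\text{active configuration})=\exp\Big[-\sum_{Y\cap S\neq\emptyset}\varphi(Y)\Big]\ge e^{-|S|}. \tag{7}$$

We shall also cover the defects by an independent random set. Select each finite connected set $S$ with probability $e^{-\beta\eta|S|}$, independently, and do this twice. Call the sites of the selected sets *marked*. Chernoff's bound, applied to the total size of the selected sets that meet a given set $D$, gives

$$\Pr(\text{all sites of }D\text{ are marked})\le\rho^{|D|},\qquad\rho=e^{1-\beta\eta/2}. \tag{8}$$

The conditional probability of a polymer, given the others, is at most its weight. So the defects of two independent fluid samples in the same host can be covered by marks that are independent of the host and of both active configurations. This coupling passes to weak limits, and hence to $\nu^{\min}$ and $\nu^{\max}$.

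Finally, suppose that $|\lambda|\ge\eta/2$ for every level. Then all sites can be treated as frozen, with $\eta/4$ in place of $\eta$. The expansion converges in a complex neighborhood of $\mu$, uniformly in the host. Hence $P$ is analytic there, and each site takes its preferred value with probability tending to 1 as $T\to0$.

Transitions can thus occur only inside the windows, and we may study one window at a time.

## IV. Role of disorder

### A. Local free energies

For $\sigma=0,1$, let $\xi^\sigma$ be the configuration without defects that equals $\sigma$ on all active sites. We write $\partial A$ for the set of sites outside $A$ with a neighbor in $A$, and $|x-y|$ for the graph distance.

**Lemma 1.** *There are translation covariant functions $g^\sigma_x$ of the host such that, for all $A\subset\Lambda$,*

$$\sum_{x\in\Lambda}g_x^\sigma=-T\ln\nu(t=\xi^\sigma), \tag{9}$$

$$-T\ln\nu(t=\xi^\sigma\text{ on }A\mid t=\xi^\sigma\text{ off }A)\le\sum_{x\in A}g_x^\sigma+T|\partial A|. \tag{10}$$

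*They obey $|g_x^\sigma|\le\gamma$, where $\gamma=\gamma(\eta)\ge\eta$ tends to $0$ with $\eta$. The effective field*

$$w_x=g_x^1-g_x^0+h_x\mathbf 1\{x\text{ active}\}$$

*sums to zero over $\Lambda$ and satisfies*

$$\Pr\Big(\Big|\sum_{x\in A}w_x\Big|>s\Big)\le2\exp\Big(-\frac{s^2}{C|A|}\Big). \tag{11}$$

*All bounds are uniform in $\Lambda$, in $T\le T_0$ and in $\mu$ within the window.*

*Construction.* Fix $\sigma$. Let $F_Q$ be the event that all active sites of $Q$ have the value $\sigma$. Define the cost of pinning $x$ after $Q$ by

$$u(x|Q)=-T\ln\nu(F_x\mid F_Q).$$

We have $0\le u\le C$. By FKG, $u(x|Q)$ decreases as $Q$ grows.

Order the sites at random, independently of the host, as follows. For each pair $y,z\in\Lambda$, the set $S_{yz}=D_y\cup\{z\}$ has a Poisson clock of rate $e^{-|y-z|}$. When the clock rings, the sites of $S_{yz}$ not yet listed are appended to the list in uniformly random order. Let $Q_x$ be the set of sites listed before $x$, and let $[\,\cdot\,]$ denote the average over the order. Put

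$$g_x^\sigma=f_x+r_x,\qquad f_x=[u(x|Q_x)],\qquad r_x=T\sum_{Y\ni x}\frac{\varphi(Y)}{|Y|}, \tag{12}$$

where $\varphi$ is evaluated with all active sites equal to $\sigma$. Averaging marginal costs over orders is Shapley's construction from game theory [17]. Sequential conditioning and random pinning have been used for Gibbs measures in Ref. [18].

*Proof of (9) and (10).* The chain rule gives $\sum_xf_x=-T\ln\nu(F_\Lambda)$, and (7) gives $\sum_xr_x=-T\ln\nu(G_\Lambda|F_\Lambda)$. This proves (9). Since $\mathcal H(\xi^0)-\mathcal H(\xi^1)$ is the sum of $h_x$ over the active sites, (9) implies $\sum_\Lambda w_x=0$. By translation invariance, $\mathbb Ew_x=0$.

By the Markov property, the probability in (10) equals

$$\nu(F_A\cap G_A\mid F_{A^c}\cap G_{\partial A})\ \ge\ \nu(F_A|F_{A^c})\,\nu(G_{A\cup\partial A}|F_\Lambda).$$

For every order,

$$-T\ln\nu(F_A|F_{A^c})=\sum_{x\in A}u(x|A^c\cup Q_x)\le\sum_{x\in A}u(x|Q_x).$$

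By (7), $-T\ln\nu(G_{A\cup\partial A}|F_\Lambda)$ differs from $\sum_Ar_x$ only through sets $Y$ that meet $\partial A$. By (6), these contribute at most $T|\partial A|$. This proves (10).

*Proof of the pointwise bound.* We have $|r_x|\le T$, and $f_x=0$ if $x$ is frozen. Let $x$ be active. Take a large $\beta_0$ and define $\tau$ by $1-e^{-\tau/2}=e^{-\beta_0\kappa}$.

Let $\Pi$ be the set of sites $y$ for which the clock of the pair $(y,y)$ rings before time $\tau$. Sites lie outside $\Pi$ independently, with probability $e^{-\tau}$. Except with probability $C\tau$, the site $x$ is listed after time $\tau$, and then $Q_x\supset\Pi$. Hence

$$f_x\le C\tau+[u(x|\Pi)].$$

If $t_x\ne\sigma$, let $S$ be the cluster of $x$ among the active sites with $t\neq\sigma$. Let $\partial'S$ be the active part of $\partial S$. By (7), forbidding defects on $\partial S$ costs a factor of at most $e^{q|S|}\le e^{\beta\eta|S|}$. Flipping $S$ then lowers the energy by at least $\kappa|\partial'S|-\eta|S|$. Therefore

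$$e^{\beta u(x|\Pi)}\le1+\sum_{S\ni x,\ S\cap\Pi=\emptyset}e^{\beta(2\eta|S|-\kappa|\partial'S|)}.$$

The map $s\mapsto s^{\beta_0/\beta}$ is subadditive for $\beta\ge\beta_0$, so the same inequality holds with $\beta_0$ in place of $\beta$. If $4\beta_0\eta\le\tau$, averaging over $\Pi$ gives

$$[e^{\beta_0u(x|\Pi)}]\le1+\sum_{S\ni x}(e^{-\tau/2})^{|S|}(1-e^{-\tau/2})^{|\partial'S|}\le2.$$

The last step holds because each term is the probability that $S$ is the cluster of $x$ in a site percolation on the active sites. By Jensen's inequality, $f_x\le C\tau+(\ln2)/\beta_0$. As $\eta\to0$ we may let $\beta_0\to\infty$, and this bound tends to zero.

*Proof of (11).* Let $X$ be a function of the labels with $|X|\le C|A|$. Suppose that for each $y$ there is a function $X_y$, not depending on $m_y$, such that

$$|X-X_y|\le C,\qquad\sum_y|X-X_y|\le C|A|. \tag{13}$$

The modified logarithmic Sobolev inequality (Theorem 6.6 of Ref. [19]) states that, for all real $b$,

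$$\operatorname{Ent}(e^{bX})\le\sum_y\mathbb E\,e^{bX}\phi\big(-b(X-X_y)\big),\qquad\phi(s)=e^s-s-1.$$

For $|b|\le1/C$, the right side is at most $C^2b^2|A|\,\mathbb Ee^{bX}$. Herbst's integration gives $\ln\mathbb Ee^{b(X-\mathbb EX)}\le C^2b^2|A|$ in this range. A tail bound of the form (11) follows for deviations up to $2C|A|$, and larger deviations are impossible.

It is thus enough to verify (13) for each of the sums that make up $\sum_Aw_x$. For the term with $h_x$ this is immediate. By (6), changing $m_y$ changes $r_x$ by at most $Ce^{-|x-y|}$, which settles $\sum_Ar_x$.

For $X=\sum_Af_x$, define

$$X(Q)=\sum_{x\in A}[u(x|Q\cup Q_x)].$$

Then $X=X(\emptyset)$, and every term decreases as $Q$ grows. Extending the sum from $A$ to $\Lambda$ and using the chain rule gives

$$0\le X-X(S_{yz})\le-T\ln\nu(F_{S_{yz}})\le C. \tag{14}$$

Now condition on the first clock to ring. If it is that of $S_{yz}$, the sites of $A\cap S_{yz}$ contribute at most $C$ each. Since the clocks have no memory, the other sites of $A$ contribute $X(S_{yz})$. Hence

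$$\sum_{y,z}e^{-|y-z|}\big(X-X(S_{yz})\big)\le C\sum_{y,z}e^{-|y-z|}|A\cap S_{yz}|\le C|A|. \tag{15}$$

Define $X_y$ like $X(D_y)$, but with every probability also conditioned on $G_{D_y}$. The conditioning fixes $t=\xi^\sigma$ on $D_y$. The terms with $x\in D_y$ vanish, and the conditional law outside $D_y$ does not involve $m_y$. So $X_y$ does not depend on $m_y$.

To compare $X_y$ with $X(D_y)$, let $\nu'=\nu(\cdot\,|F_{Q_x\cup D_y})$, and let $\psi$ be the function (7) for $S=D_y$. Then $\psi\ge e^{-q-1}$, and by (6) flipping an active site $z$ changes $\psi$ by at most $Ce^{-|y-z|}$. The measures $\nu'$ and $\nu'(\cdot\,|F_x)$ are stochastically ordered. Bayes' rule and a monotone coupling give

$$
\begin{aligned}
\Big|\ln\frac{\nu'(F_x|G_{D_y})}{\nu'(F_x)}\Big|=\Big|\ln\frac{\nu'(\psi|F_x)}{\nu'(\psi)}\Big|
&\le C\sum_ze^{-|y-z|}\big(\nu'(F_z|F_x)-\nu'(F_z)\big)\\
&\le C\sum_ze^{-|y-z|}\ln\frac{\nu'(F_x|F_z)}{\nu'(F_x)} .
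\end{aligned}
$$

The last line uses $p-p'\le\ln(p/p')$ for $0<p'\le p\le1$, and Bayes' rule again. Multiply by $T$, average over the order and sum over $x\in A$. This bounds $|X_y-X(D_y)|$ by $C\sum_ze^{-|y-z|}(X(D_y)-X(S_{yz}))$. Since $D_y=S_{yy}$ and $X(D_y)\le X$,

$$|X-X_y|\le C\sum_ze^{-|y-z|}\big(X-X(S_{yz})\big).$$

Equations (14) and (15) now give (13). ∎

The field $w_x$ is therefore small and centered, and its sums obey the same tail bound as sums of independent variables. No decay of correlations among the active sites was needed.

### B. Fluctuations on large scales

Divide the torus into $N^d$ cubic blocks $B_i$ of side $L$, where $N$ is a power of 2. Two blocks are *adjacent* if they touch, even at a corner. Connectedness of sets of blocks refers to this relation. For a set $U$ of blocks, $w(U)$ is the sum of $w_x$ over its sites.

**Lemma 2.** *Fix $L$, $\alpha>0$ and a sufficiently large $n_1$. Let $\mathcal E_n$ be the event that $|w(U)|>\alpha n$ for some connected set $\Gamma\ni0$ of $n$ blocks and some union $U$ of components of its complement. If $\eta$ is small enough, then for all $N$ the event $\mathcal E_n$ is empty for $n<n_1$, and $\Pr(\mathcal E_n)\le e^{-n^{1/3}}$ for $n\ge n_1$.*

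*Proof.* We adapt the coarse graining of Chalker and of Fisher, Fröhlich and Spencer [20]. Let $U_k$ be the union of the dyadic cubes, $2^k$ blocks on a side, that are more than half covered by $U$. Call two such cubes a *discordant pair* if they share a face and exactly one lies in $U_k$.

The set $U$ covers between $1/4$ and $3/4$ of a discordant pair. By the isoperimetric inequality in a box, the pair contains at least $2^{k(d-1)}/C$ boundary faces of $U$. There are at most $2dn$ such faces in all. So the number of discordant pairs is at most $Cn\vartheta$, where $\vartheta=2^{-k(d-1)}$.

If $Cn\vartheta<1$ or $2^k=N$, then $U_k$ is empty or the whole torus, and $w(U_k)=0$. Thus $w(U)$ is the sum of the increments $w(U_k)-w(U_{k+1})$ over scales with $2^k\le C\sqrt n$. A cube of side $2^{k+1}$ in which $U_k$ and $U_{k+1}$ differ contains a discordant pair, so

$$|U_k\,\triangle\,U_{k+1}|\le C2^kn. \tag{16}$$

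The set $U_k$ is determined, up to complementation, by its discordant pairs. Each pair contains a block of $\Gamma$, and $\Gamma$ is covered by a walk of $2n$ steps from $0$. Hence $j$ pairs can be encoded by $j$ directions and $j$ displacements of total length at most $2n$. The number of codes is at most

$$(2d)^je^{2n\vartheta}\Big(\sum_{z\in\mathbb Z^d}e^{-\vartheta\|z\|_\infty}\Big)^j\le e^{2n\vartheta}(C\vartheta^{-d})^j.$$

Since $j\le Cn\vartheta$, there are at most $\exp\big(C(k+1)n2^{-k(d-1)}\big)$ possibilities for $(U_k,U_{k+1})$.

By (11) and (16), a given increment exceeds $\alpha n/4k^2$ in modulus with probability at most $4\exp(-c'nk^{-4}2^{-k})$, where $c'$ depends only on $d,L,\alpha$. Because $d\ge3$, this exponent is more than twice the logarithm of the number of possibilities for all $k\ge k_0(d,L,\alpha)$. A union bound shows that these scales contribute at most $\alpha n/2$, except with probability $e^{-n^{1/3}}$, when $n\ge n_1$.

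Since $|w_x|\le3\gamma$, the scales $k<k_0$ contribute at most $C\gamma L^d2^{k_0}n$. For $n<n_1$, all scales together contribute at most $C\gamma L^d\sqrt{n_1}\,n$. Both bounds are below $\alpha n/2$ when $\eta$ is small. ∎

## V. Role of interfaces

### A. Contours on the percolating network

Suppose that $c(\epsilon)>p_c$. Let $B_i'$ be the union of $B_i$ and its adjacent blocks. Diameters are measured in the maximum norm. Call $i$ *regular* if:

- $B_i'$ contains no marked site;
- each block of $B_i'$ contains an active path of diameter at least $L/2$;
- the active sites of $B_i'$ form exactly one cluster of diameter at least $L/2$, the *backbone* of $i$.

Backbones of adjacent regular blocks intersect.

Above $p_c$, the probability that a cube of side $\ell$ has exactly one cluster of diameter at least $\ell/6$, and that this cluster crosses the cube, tends to 1 as $\ell\to\infty$ [21]. Among any $j$ blocks, at least $j/5^d$ have disjoint sets $B_i'$. Together with (8), this gives

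$$\Pr(j\text{ given blocks are all irregular})\le\rho_1^{\,j}, \tag{17}$$

where $\rho_1$ is arbitrarily small if $L$, and then $\beta\eta$, are large.

A block is *good of type* $\sigma$ if it is regular and $t=\sigma$ on its backbone. Otherwise it is *bad*. Adjacent good blocks have the same type. Goodness depends only on the host, the marks and the active configuration.

The *grid* is the set of blocks with some coordinate divisible by $N/4$. A *contour* is a connected set $\Gamma\ni0$ of blocks that either has diameter less than $N/4$ or contains the grid. It *occurs* if at least half of its blocks are bad and all outside blocks adjacent to it are good.

In each component of the complement of $\Gamma$, the blocks adjacent to $\Gamma$ form a connected set. This is the boundary connectivity theorem for $\mathbb Z^d$ [22], which applies to both kinds of contour after lifting from the torus. When $\Gamma$ occurs, these blocks have a common type, which we assign to the component.

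Fix the host, the marks, a contour $\Gamma$ of $n$ blocks and the types of the components. Let $A_\sigma$ be the set of sites in components of type $\sigma$. Put $R=\bigcup_\Gamma B_i$ and $R'=\bigcup_\Gamma B_i'$. Set $\alpha=\kappa/(8\cdot3^d)$. Assume that $\mathcal E_n$ fails and that fewer than $n/4$ blocks of $\Gamma$ are irregular. We bound the probability that $\Gamma$ occurs with these types in three steps.

*Energy of the contour.* At least $n/4$ blocks of $\Gamma$ are regular and bad. Each has a broken bond, meaning one with unequal ends, in its backbone. No end of this bond lies in a good block, since the bond would then belong to the backbone of that block. So $R$ contains at least $n/(4\cdot3^d)$ broken backbone bonds, of total energy at least $2\alpha n$.

*Cleaning its boundary.* First require that $R'$ contain no defect. By (7), this costs a factor of at most $e^{|R'|}$.

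An active site of $\partial A_\sigma$ with $t\ne\sigma$ is next to a good block of type $\sigma$ but is not in its backbone. Its entire active cluster therefore has diameter less than $L/2$. This cluster and its neighbors lie in $R'$, and it cannot meet $\partial A_{1-\sigma}$. Reset all such clusters to $\sigma$.

This map is at most $2^{|R'|}$ to one, raises the energy by at most $\eta|R'|$, and preserves the broken backbone bonds. The resulting configuration $\omega$ on $R$ equals $\xi^\sigma$ on $\partial A_\sigma$.

*Summing over the components.* Extend $\omega$ to $\omega^*$ by setting $\omega^*=\xi^\sigma$ on $A_\sigma$. The Markov property gives

$$\nu(t=\omega\text{ on }R)=\frac{\nu(t=\xi^0)\,e^{-\beta(\mathcal H(\omega^*)-\mathcal H(\xi^0))}}{\prod_\sigma\nu(t=\xi^\sigma\text{ on }A_\sigma\mid t=\xi^\sigma\text{ off }A_\sigma)} .$$

By (5),

$$\mathcal H(\omega^*)-\mathcal H(\xi^0)\ge2\alpha n-\eta|R|-\sum_{x\in A_1\text{ active}}h_x.$$

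Insert (9) in the numerator and (10) in the denominator. The sums over $A_0$ cancel, and we obtain

$$\nu(t=\omega\text{ on }R)\le\exp\Big(|R|+\beta\Big(-2\alpha n+2\gamma|R|+\sum_{x\in A_1}w_x\Big)\Big). \tag{18}$$

The last sum is at most $\alpha n$. Summing over $\omega$ and over the types, and including the cleaning factors, gives

$$\nu(\Gamma\text{ occurs})\le\exp\big(CL^d(1+\beta\gamma)n-\beta\alpha n\big)\le e^{-\beta\alpha n/2},$$

provided that $\eta$, and then $T$, are small.

There are at most $C^n$ contours of size $n$. By (17) and Lemma 2, the averaged probability that one of them occurs is at most

$$p_n=(C\rho_1^{1/4})^n+e^{-n^{1/3}}\mathbf 1\{n\ge n_1\}+(Ce^{-\beta\alpha/2})^n. \tag{19}$$

We may assume $\zeta<P_\infty(c(\epsilon))/2$, and we choose the parameters so that $\sum_nnp_n\le\zeta/2$.

The bad cluster of block $0$ is an occurring contour if its diameter is less than $N/4$. To exclude larger clusters, let $\Gamma_*$ be the union of the grid and all bad clusters that meet it or are adjacent to it. If $\Gamma_*$ is at least twice as large as the grid, it occurs. This has probability at most $\sum_{n\ge N}p_n$, so $\mathbb E|\Gamma_*|/N^d\to0$. Every bad cluster of diameter at least $N/4$ lies in $\Gamma_*$. By translation invariance, the probability that $0$ belongs to such a cluster tends to zero.

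The events that the bad cluster of $0$ has exactly $n$ blocks, or at least $n$ blocks, are local. Their bounds pass to infinite volume at continuity points of $\theta$. By one-sided continuity they then hold for $\nu^{\min}$ and $\nu^{\max}$ throughout the window. In both states all bad clusters are finite, and that of $0$ has $n$ blocks with probability at most $p_n$.

### B. Counting the transitions

We use a one-sided form of disagreement percolation [23]. Let $t$ and $t'$ be independent samples of $\nu^{\min}$ and $\nu^{\max}$ in the same host. *If almost surely no infinite path has $t'>t$, the two states coincide.* Indeed, let $V$ be the largest subset of a box with $t'\le t$ on $\partial V$. Its value is determined by the configurations outside it, so FKG gives $\mathbb E\big((t_0'-t_0)\mathbf 1\{0\in V\}\big)\le0$. The probability that $0\in V$ tends to 1 as the box grows.

Cover the defects of both samples by the marks. An unmarked site with $t'>t$ must then be active.

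*A level that does not percolate.* For $c(\epsilon)<p_c$, call $i$ regular if $B_i'$ contains no marked site and no active path of diameter at least $L/2$. Connection probabilities decay exponentially below $p_c$ [24], so (17) holds again and irregular blocks do not percolate. An infinite path with $t'>t$ would have to visit a regular block $B_i$ and then leave $B_i'$ through active sites. This is impossible, so the window contains no transition.

*A level that percolates.* Consider either $\nu^{\min}$ or $\nu^{\max}$. A bad cluster of $n$ blocks that contains or surrounds $0$ meets one of the first $n$ blocks of a coordinate half-axis. The expected number of such clusters is therefore at most $\sum_nnp_n\le\zeta/2$.

Call the *sea* the set of blocks that no bad cluster contains or surrounds. Almost surely, every other block is contained in or surrounded by an outermost bad cluster. The outer boundary of such a cluster is connected and lies in the sea. It follows that the sea is connected, has a single type, and meets every infinite path. It contains $0$ with probability at least $1-\zeta/2$.

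The sea has type 1 exactly when good blocks of type 1 percolate. This event is unaffected by finite changes of the fluid configuration or of the selected sets. By extremality and Kolmogorov's zero–one law, its probability in a given host is 0 or 1. By ergodicity of the host, the type of the sea is not random.

Let $\pi$ be the averaged probability that block $0$ is good of type 1. We have shown that, for both states and every $\mu$ in the window,

$$\pi\le\zeta/2\ \ (\text{sea of type }0)\qquad\text{or}\qquad\pi\ge1-\zeta/2\ \ (\text{sea of type }1). \tag{20}$$

The event defining $\pi$ is increasing in $t$. By the end of Section III, the first alternative holds at $\lambda=-\eta/2$ and the second at $\lambda=\eta/2$. Hence there is a single $\mu_c$ such that both seas have type 0 below $\mu_c$ and type 1 above it.

Let $\mu\ne\mu_c$. An infinite path with $t'>t$ would visit a block $B_i$ in the sea of $t$, and also one in the sea of $t'$. On its way out of $B_i'$ it would run along the backbone. For $\mu>\mu_c$ this contradicts $t=0$ on the path, and for $\mu<\mu_c$ it contradicts $t'=1$. The Gibbs state is therefore unique.

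At $\mu_c$, one-sided continuity and (20) show that the sea has type 0 in $\nu^{\min}$ and type 1 in $\nu^{\max}$. Couple the two states monotonically. With probability at least $1-\zeta$, block $0$ is good of type 0 in the first and good of type 1 in the second. Its backbone then contains every site of $B_0$ in the infinite active cluster. Hence

$$\theta(\mu_c+)-\theta(\mu_c-)\ge P_\infty(c(\epsilon))-\zeta>0.$$

For the upper bound, a frozen site contributes at most $\rho$ to the jump. A finite active cluster $S$ has the same conditional law in both states given $G_{\partial S}$, so each of its sites contributes at most $\min(1,2q|S|\rho)$. By dominated convergence, the jump is at most $P_\infty(c(\epsilon))+\zeta$ for small $T$. There are finitely many levels, so the parameters can be chosen to serve all windows. This proves the Theorem. ∎

## VI. Conclusion

We have proved that a fluid with nearest-neighbor attraction can condense twice in an uncorrelated three-dimensional host. This confirms the picture of successive condensations proposed in Ref. [6]. Both jumps are present for almost every infinite sample, so averaging over samples does not remove them. The mean-field criterion must, however, be supplemented by a geometric one: a level that does not percolate fills continuously, however far it lies from the others.

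For strong heterogeneity the two transitions cannot merge on heating. Take model (3) with $K$ near $W/2$ and $\Delta\ge5qW$. At $\mu=\Delta/2-3qW/4$, all fields obey $|h_x|\ge2qW$. The total influence of its neighbors on a site is then at most $q\beta We^{-q\beta W}<1$, so Dobrushin's criterion [15] gives uniqueness at every temperature. The same criterion holds for all $\mu$ when $T>qW/4$. The two coexistence regions are thus separate, and each ends at a finite temperature.

The proof does not describe the behavior at these end points, and it gives no explicit values for $\delta$ and $T_0$. It also leaves open the case $c(\epsilon)=p_c$ and walls far from neutral, including strong bimodal disorder with $K=0$.

Finally, Ref. [6] asked why more than two transitions have not been seen. For the hosts covered by the Theorem, the largest possible number is the largest integer $n$ with $np_c<1$, and it is attained by $n$ levels of equal concentration. With the numerical value of $p_c$, the simple cubic lattice allows three transitions but not four. Three require every level to have a concentration between about $0.312$ and $0.377$, which is a narrow range. In high dimensions $p_c\sim1/q$ [25], so the largest number is asymptotic to the coordination number.
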